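\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\Lp}{\mathcal L_{s,p}}
\newcommand{\E}{\mathcal E}
\newcommand{\pv}{\operatorname{P.V.}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weak--viscosity equivalence: a short proof]
{A short proof of weak--viscosity equivalence for the fractional Trudinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Xue and Zhang on the equivalence
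of weak and viscosity solutions of
\(\partial_t(|u|^{p-2}u)+\mathcal L_{s,p}u=0\), for all \(1<p<\infty\) and
\(0<s<1\). Both of their classes are covered, under the same hypotheses,
and the equivalence is obtained for subsolutions and supersolutions
separately. To pass from viscosity to weak solutions, we regularize in
space only and cut off the singularity of the kernel. This leaves an
ordinary differential inequality at each point. The converse comes from a
single test function in the weak formulation, together with one explicit
barrier at zeros when \(p<2\). The proof uses neither Alexandrov's theorem,
nor a chain rule in dual spaces, nor a Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Fix \(N\ge1\), \(1<p<\infty\) and \(0<s<1\). Write \(Q=\Omega\times I\) for
the cylinder over an open set \(\Omega\subset\R^N\) with time interval
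\(I=(0,T)\). With the notation \(\beta(a)=|a|^{p-2}a\),
\(K(h)=|h|^{-N-sp}\) and
\[
 \Lp u(x,t)=2\pv\int_{\R^N}\beta\bigl(u(x,t)-u(x+h,t)\bigr)K(h)\dd h,
\]
the fractional Trudinger equation reads
\begin{equation}
 \partial_t\beta(u)+\Lp u=0\quad\hbox{in }Q.
 \label{eq:main}
\end{equation}
Xue and Zhang \cite{XZ} showed that its weak and viscosity solutions
coincide under a sign condition. Our purpose is to give a shorter and more
elementary proof.

\subsection{Main results}

Let \(X=L^{p-1}(\R^N,\varpi\dd x)\) be the tail space, where
\(\varpi(x)=(1+|x|^{N+sp})^{-1}\). Convergence in \(X\) means that
\(\int|f_j-f|^{p-1}\varpi\dd x\to0\). As in \cite{XZ}, we work with
measurable functions on \(\R^N\times I\) such that
\begin{equation}
 u\in C(Q)\cap C_\loc(I;X).
 \label{eq:class}
\end{equation}
The definitions of \cite{XZ} are recalled in Section~\ref{sec:prelim}.
Membership in \(L^p_\loc(I;W^{s,p}_\loc(\Omega))\) is part of the weak
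notion, so it is among the conclusions below.

\begin{theorem}
\label{thm:positive}
Assume \eqref{eq:class} and \(u>0\) in \(Q\). Then \(u\) is a viscosity
supersolution of \eqref{eq:main} if and only if it is a local weak
supersolution. The same holds for subsolutions, and hence for solutions.
\end{theorem}

Here the exterior values may have either sign. In the second theorem they
are nonnegative, and \(u\) may vanish in \(Q\).

\begin{theorem}
\label{thm:nonnegative}
The conclusions of Theorem~\ref{thm:positive} also hold if \(u\) satisfies
\eqref{eq:class} and \(u(\cdot,t)\ge0\) almost everywhere in \(\R^N\) for
each \(t\in I\).
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of \cite{XZ}. They also give
the one-sided implications that are not asserted there: from weak to
viscosity in both classes, and from viscosity to weak for nonnegative
supersolutions.

\subsection{Related results}

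For the local Trudinger equation, Lindqvist, Parviainen and Siltakoski
proved the equivalence for positive solutions \cite{LPS} and, when
\(p\ge2\), for nonnegative ones \cite{LPS2}. The elliptic fractional theory
is due to Korvenp\"a\"a, Kuusi and Lindgren \cite{KKL}. Jesus, Sobral and
Urbano \cite{JSU} treated \(u_t+\Lp u=0\) in the degenerate range.

The closest work is \cite{XZ}. Its viscosity-to-weak implication follows
the inf-convolution method of Julin and Juutinen \cite{JJ}. It uses
space-time envelopes, their semiconcavity, Alexandrov's theorem, and the
almost everywhere evaluation of the principal value, with a separate
analysis at critical points. The converse there rests on two perturbation
lemmas and a comparison principle. The latter requires a chain rule in the
dual of the energy space and a relative-energy identity. Zeros of weak
solutions are handled by Prasad's weak Harnack inequality \cite{Prasad}.

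We dispense with these tools, but we keep several ideas from \cite{XZ}: a
multiplicative envelope with a flat penalty, the multiplier in the energy
estimate, the freezing of the spatial profile of a test, and the summation
over intervals of positivity after using the zero test. The truncation of
nonnegative subsolutions appears in \cite{LPS2,XZ}.
Lemma~\ref{lem:near} is a version of \cite[Lemmas~3.6 and~3.7]{KKL}.
Splitting the operator at a small radius is customary for nonlocal
viscosity solutions; see \cite{BI}. The convexity inequality
\eqref{eq:convex} is a classical device of Alt and Luckhaus \cite{AL}.
Barriers are used at zeros of the local equation in \cite{LPS2}, and
letting the height of a barrier solve an ordinary differential equation is
an idea of Silvestre \cite[Section~5]{Sil}. No result from these papers is
assumed in the proofs.

\subsection{Outline of the proof}

We never evaluate a principal value on \(u\) or on its regularization.
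Instead we cut the kernel at a small radius. The inner part acts only on
fixed smooth profiles, where it is uniformly small. The outer part, applied
to \(u\), is a continuous function.

For a viscosity supersolution, we form an envelope \(w\) in the space
variable alone. At every fixed \(x\), the function \(\beta(w(x,\cdot))\)
satisfies an ordinary differential inequality with a nonsingular kernel.
This inequality can be multiplied by test functions directly, and both the
energy bound and the weak formulation follow.

For a weak supersolution, we raise a viscosity test slightly to a function
\(\varphi\) and insert \((\varphi-u)_+\) in the weak formulation. This
produces points, converging to the contact point, at which an approximate
viscosity inequality holds. The same computation with an explicit
\(\varphi\) controls the zeros when \(p<2\).

Section~\ref{sec:prelim} contains the definitions and two estimates.
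Theorem~\ref{thm:positive} is proved in
Sections~\ref{sec:reg}--\ref{sec:converse}, and
Theorem~\ref{thm:nonnegative} in Section~\ref{sec:nonnegative}.
Section~\ref{sec:scope} comments on the sign conditions.

\section{Preliminaries}
\label{sec:prelim}

From now on \(u\) satisfies \eqref{eq:class}. We write
\(\gamma=\beta^{-1}\), and \(B_r=B_r(x_0)\) when the center is clear.

\subsection{Truncated operators and the weak formulation}

For \(0<a<b\le\infty\), put
\[
 L_{a,b}f(x)=2\int_{a<|h|<b}\beta\bigl(f(x)-f(x+h)\bigr)K(h)\dd h,
 \qquad T_a=L_{a,\infty},
\]
and let \(L_{0,b}f=\lim_{a\downarrow0}L_{a,b}f\) when the limit exists.
These operators act in the space variable. For \(0\le a<b\le\infty\), put
\[
 \E_{a,b}(f,\xi)=\iint_{a<|x-y|<b}
 \beta\bigl(f(x)-f(y)\bigr)\bigl(\xi(x)-\xi(y)\bigr)K(x-y)\dd x\dd y,
\]
and \(\E=\E_{0,\infty}\). If \(\xi\) is integrable with compact support and
\(f\in X\) is bounded on that support, the symmetry of \(K\) gives
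\begin{equation}
 \E_{a,b}(f,\xi)=\int\xi\,L_{a,b}f\dd x\qquad(a>0).
 \label{eq:sym}
\end{equation}
Only the values of \(f\) within distance \(b\) of the support enter this
identity.

\begin{definition}
\label{def:weak}
The function \(u\) is a local weak supersolution of \eqref{eq:main} if it
belongs to \(L^p_\loc(I;W^{s,p}_\loc(\Omega))\) and
\[
 -\iint_Q\beta(u)\eta_t\dd x\dd t+\int_I\E(u,\eta)\dd t\ge0
 \qquad\hbox{for all }0\le\eta\in C_c^\infty(Q).
\]
\end{definition}

\subsection{Viscosity tests}

Let \(p_*=2/(2-s)\). A function \(f\) of class \(C^2\) near \(x_0\) is
\emph{admissible} at \(x_0\) if \(p>p_*\), or if \(Df(x_0)\ne0\), or if
\(Df(x_0)=0\) and
\begin{equation}
 |Df(x)|\ge c|x-x_0|^{\kappa-1},\qquad
 |D^2f(x)|\le C|x-x_0|^{\kappa-2}
 \label{eq:flat}
\end{equation}
for \(x\ne x_0\) near \(x_0\), with some \(c,C>0\) and \(\kappa>sp/(p-1)\).
Note that \(p\le p_*\) forces \(p<2\) and \(\kappa>2\). We write
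\(C^{2,1}\) for the functions with two continuous derivatives in space and
one in time.

\begin{definition}
\label{def:visc}
A \emph{lower test} for \(u\) at \(z_0=(x_0,t_0)\), of radius \(\rho\), is a
function \(\phi\) defined near a cylinder
\(\overline{B_\rho}\times[t_0-\tau,t_0]\subset Q\), \(\tau>0\), such that
\(\phi\le u\) on this cylinder, \(\phi(z_0)=u(z_0)\), and:
\begin{itemize}
\item if \(p\ge2\), then \(\phi\in C^{2,1}\);
\item if \(p<2\), then \(\beta(\phi)\in C^{2,1}\), and \(\phi(\cdot,t_0)\) is
admissible at \(x_0\) in case \(u(z_0)\ne0\).
\end{itemize}
Let \(\phi_{\rho,u}\) equal \(\phi\) for \(x\in B_\rho\) and \(u\) for
\(x\notin B_\rho\). The function \(u\) is a viscosity supersolution of
\eqref{eq:main} if every lower test satisfies
\begin{equation}
 \partial_t\beta(\phi)(z_0)+\Lp\phi_{\rho,u}(z_0)\ge0.
 \label{eq:visc}
\end{equation}
\end{definition}

In either sense, \(u\) is a subsolution if \(-u\) is a supersolution, and a
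solution if it is both. For \(p\ge2\), Definition~\ref{def:visc} is
\cite[Definition~2.4]{XZ}. For \(p<2\) it is \cite[Definition~2.5]{XZ},
whose test function is \(\psi=\beta(\phi)\).

The principal value in \eqref{eq:visc} always exists. If \(p<2\) and
\(u(z_0)=0\), the integrand near \(h=0\) is
\(-\beta(\phi)(x_0+h,t_0)K(h)\), and it suffices to note that
\(\beta(\phi)\) is \(C^2\) in space and \(sp<2\). The other cases are covered
by Lemma~\ref{lem:near} below.

\subsection{The outer and inner parts of the operator}

\begin{lemma}
\label{lem:tail}
For each \(r>0\), the map
\[
 (x,c,f)\longmapsto\int_{|x-y|>r}\beta\bigl(c-f(y)\bigr)K(x-y)\dd y
\]
is continuous on \(\R^N\times\R\times X\). In particular,
\(T_ru\in C(Q)\).
\end{lemma}

\begin{proof}
Let \((x_j,c_j,f_j)\to(x,c,f)\). Every subsequence has a further
subsequence along which \(\sum_j|f_j-f|^{p-1}\varpi\) is integrable, so that
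\(f_j\to f\) almost everywhere. The truncated kernels converge almost
everywhere and are bounded by \(C\varpi(y)\). Dominated convergence applies
with the majorant \(C(1+|f|^{p-1}+\sum_j|f_j-f|^{p-1})\varpi\).
\end{proof}

\begin{lemma}
\label{lem:near}
If \(f\) is admissible at \(x_0\), there are \(r_0,\alpha,C>0\) such that
\[
 |L_{\delta,r}f(x)|\le Cr^\alpha
 \qquad\hbox{for }|x-x_0|\le r_0\hbox{ and }0\le\delta<r\le r_0.
\]
\end{lemma}

\begin{proof}
Take \(x_0=0\) and \(|x|,|h|\le r_0\), with \(r_0\) small. Write
\(f(x+h)-f(x)=a+b\), where \(a=Df(x)\cdot h\) and \(|b|\le C|h|^2\). Since
\(\beta(a)\) is odd in \(h\), it may be subtracted from the integrand. It is
therefore enough to find \(\theta>sp\) and unit vectors \(e=e(x)\) such that
\begin{equation}
 \Delta:=|\beta(a+b)-\beta(a)|\le C|h|^\theta(1+\omega^{p-2}),
 \qquad \omega=|e\cdot h|/|h|.
 \label{eq:delta}
\end{equation}
Indeed, \(\omega^{p-2}\) is integrable over the unit sphere because \(p>1\).
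Thus the limit \(\delta\downarrow0\) exists, and we may take
\(\alpha=\theta-sp\).

For \(p\ge2\), the mean value theorem gives \eqref{eq:delta} with
\(\theta=p\). For \(p<2\) we have
\[
 \Delta\le C|b|^{p-1}\qquad\hbox{and}\qquad\Delta\le C|a|^{p-2}|b|.
\]
The first bound is the H\"older continuity of \(\beta\). The second follows
from the mean value theorem if \(|b|\le|a|/2\), and from the first otherwise.
Let \(e=Df(x)/|Df(x)|\) wherever \(Df(x)\ne0\). If \(p>p_*\), the first bound
gives \(\theta=2(p-1)>sp\). If \(Df(0)\ne0\), the second gives \(\theta=p\).

In the remaining case \eqref{eq:flat} holds with \(\kappa>2\), so
\(|b|\le C(|x|+|h|)^{\kappa-2}|h|^2\). Set
\(\theta=\min\{p,\kappa(p-1)\}>sp\). For \(|h|\ge|x|\), the first bound gives
\(\Delta\le C|h|^{\kappa(p-1)}\). For \(|h|<|x|\), the second gives
\[
 \Delta\le C|x|^{\kappa(p-1)-p}|h|^p\omega^{p-2}
 \le C|h|^\theta\omega^{p-2}.\qedhere
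\]
\end{proof}

Fix once and for all \(\kappa_0>\max\{2,sp/(p-1)\}\). For \(c\ne0\), the
functions \(g(x)=e^{c|x|^{\kappa_0}}\) and \(g(x)=1+c|x|^{\kappa_0}\), as well
as their nonzero multiples and translates, are admissible at every point. A
finite covering shows that, for every compact \(E\subset\R^N\),
\begin{equation}
 \sup_{x\in E,\ 0\le\delta<r}|L_{\delta,r}g(x)|
 \quad\hbox{is finite for \(r<\infty\) and tends to \(0\) as \(r\downarrow0\).}
 \label{eq:profiles}
\end{equation}

\section{Multiplicative regularization in space}
\label{sec:reg}

In this section and the next, we fix a ball
\(\overline{B_{3R}}=\overline{B_{3R}(x_0)}\subset\Omega\) and an interval
\(J=[t_1,t_2]\subset I\).

\begin{definition}
\label{def:reg}
We call \(u\) \emph{regularizable} on \(J\) if for every \(\eps\in(0,1)\)
there are \(\delta\in(0,\eps R)\) and
\(w\in C(\overline{B_{2R}}\times J)\) such that \(|w-u|\le\eps\) and, for
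every \(x\in B_R\),
\begin{equation}
 t\longmapsto\beta(w(x,t))
 +\int_{t_1}^t\bigl(L_{\delta,R}w+T_Ru+\eps\bigr)(x,\tau)\dd\tau
 \quad\hbox{is nondecreasing on }J.
 \label{eq:ode}
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:reg}
A viscosity supersolution with no zeros in \(\overline{B_{3R}}\times J\) is
regularizable on \(J\).
\end{lemma}

\begin{proof}
Let \(\sigma=\pm1\) be the sign of \(u\) on this cylinder. For \(\lambda>0\)
and \((x,t)\in\overline{B_{2R}}\times J\), define the continuous function
\begin{equation}
 w(x,t)=\min_{|h|\le R}\frac{u(x+h,t)}{g(h)},\qquad
 g(h)=\exp(-\sigma\lambda|h|^{\kappa_0}).
 \label{eq:envelope}
\end{equation}
Given a minimizer \(h\), write \(y=x+h\) and \(\mu=1/g(h)\), so that
\(w(x,t)=\mu u(y,t)\). Comparison with \(h=0\) gives
\[
 \lambda|h|^{\kappa_0}\le\bigl|\log|u(y,t)|-\log|u(x,t)|\bigr|.
\]
The function \(\log|u|\) is bounded and uniformly continuous on the
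cylinder. Hence, as \(\lambda\to\infty\), first \(h\to0\) and then
\(\mu\to1\), uniformly over all points and minimizers. By
Lemma~\ref{lem:tail} we can fix \(\lambda\) so that always
\begin{equation}
 |h|\le\frac R2,\qquad |w-u|\le\eps,\qquad
 |\mu^{p-1}T_Ru(y,t)-T_Ru(x,t)|<\frac\eps2.
 \label{eq:lambda}
\end{equation}
By \eqref{eq:profiles} we can then fix \(\delta\in(0,\eps R/2)\) so that
always
\begin{equation}
 |\mu^{p-1}\beta(w(x,t))\,L_{0,\delta}g(h)|<\frac\eps2.
 \label{eq:deltachoice}
\end{equation}

Fix \(x\in B_R\), and let \(F(\tau)\) denote the integrand in \eqref{eq:ode},
extended continuously to \(\R\). Suppose that \eqref{eq:ode} fails. Then, on
some subinterval of \(J\), the function in \eqref{eq:ode} attains its minimum
at a time \(t_0\) other than the left endpoint. Thus, for \(t\le t_0\) near
\(t_0\),
\[
 \beta(w(x,t))\ge\Theta(t):=\beta(w(x,t_0))-\int_{t_0}^tF(\tau)\dd\tau.
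\]
Let \(h,y,\mu\) belong to a minimizer at \((x,t_0)\), and put
\[
 \phi(x',t)=\gamma(\Theta(t))\,g(x'-x).
\]
For these \(t\) and \(|x'-x|\le R\), we have
\(\phi(x',t)\le w(x,t)g(x'-x)\le u(x',t)\), with equality at \((y,t_0)\).
Since \(\Theta\in C^1\) and \(\Theta(t_0)\ne0\), the function \(\phi\) is a
lower test at \((y,t_0)\) of radius \(\delta\). Moreover,
\(\partial_t\beta(\phi)(y,t_0)=-\mu^{1-p}F(t_0)\). So \eqref{eq:visc} reads
\begin{equation}
 F(t_0)\le\mu^{p-1}\bigl(\beta(w(x,t_0))L_{0,\delta}g(h)
 +L_{\delta,R}u(y,t_0)+T_Ru(y,t_0)\bigr).
 \label{eq:tested}
\end{equation}
By \eqref{eq:envelope}, \(w(x+h',t_0)\le\mu u(y+h',t_0)\) for \(|h'|\le R\),
with equality at \(h'=0\). Therefore
\[
 \mu^{p-1}L_{\delta,R}u(y,t_0)\le L_{\delta,R}w(x,t_0).
\]
Inserting this, \eqref{eq:lambda} and \eqref{eq:deltachoice} in
\eqref{eq:tested} gives \(F(t_0)<F(t_0)\), a contradiction.
\end{proof}

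\section{Viscosity supersolutions are weak supersolutions}
\label{sec:weak}

Choose \(M\ge1+\max_{\overline{B_{3R}}\times J}(|u|+|T_Ru|)\) and a cutoff
\(\zeta\in C_c^\infty(B_R)\) with \(0\le\zeta\le1\) and \(\zeta=1\) on
\(B_{R/2}\). Put
\begin{gather*}
 H(a)=M\beta(a)-\tfrac{p-1}p|a|^p,\\
 S=\{(x,y):|x-y|<R,\ \hbox{and }x\in B_{R/2}\hbox{ or }y\in B_{R/2}\}.
\end{gather*}

\begin{proposition}
\label{prop:limit}
If \(u\) is regularizable on \(J\), then
\begin{equation}
 \int_J\iint_S|u(x,t)-u(y,t)|^pK(x-y)\dd x\dd y\dd t
 \le2\left[\int H(u)\zeta^p\dd x\right]_{t_1}^{t_2}+C|J|,
 \label{eq:energy}
\end{equation}
where \(C=C(N,s,p,R,\zeta,M)>0\). In addition, for every
\(0\le\eta\in C_c^\infty(B_{R/2}\times I)\),
\begin{equation}
 \left[\int\beta(u)\eta\dd x\right]_{t_1}^{t_2}
 +\int_J\left(\E(u,\eta)-\int\beta(u)\eta_t\dd x\right)\dd t\ge0.
 \label{eq:weakJ}
\end{equation}
\end{proposition}

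\begin{proof}
Take \(w,\delta\) from Definition~\ref{def:reg}, and note that \(|w|\le M\).
For fixed \(x\in B_R\), the function \(v=\beta(w(x,\cdot))\) is continuous
and of bounded variation by \eqref{eq:ode}. As measures on \(J\),
\begin{equation}
 dv+\bigl(L_{\delta,R}w+T_Ru+\eps\bigr)\dd t\ge0.
 \label{eq:measure}
\end{equation}
The function \(H\circ\gamma\) is \(C^1\), with derivative \(M-\gamma\). Hence
\(dH(w)=(M-w)\dd v\). Multiply \eqref{eq:measure} by \((M-w)\zeta^p\ge0\),
integrate in \(t\) and then in \(x\), and use \eqref{eq:sym}. This gives
\begin{equation}
 -\int_J\E_{\delta,R}\bigl(w,(M-w)\zeta^p\bigr)\dd t
 \le\left[\int H(w)\zeta^p\dd x\right]_{t_1}^{t_2}+2M^2|B_R||J|.
 \label{eq:preenergy}
\end{equation}
The integrand of \(\E_{\delta,R}\) is symmetric in \(x\) and \(y\), so we
may assume \(\zeta(x)\ge\zeta(y)\) in estimating it. With
\(a=w(x,t)-w(y,t)\), Young's inequality gives
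\begin{align*}
 &-\beta(a)\bigl((M-w(x,t))\zeta(x)^p-(M-w(y,t))\zeta(y)^p\bigr)\\
 &\qquad=|a|^p\zeta(x)^p-\beta(a)(M-w(y,t))\bigl(\zeta(x)^p-\zeta(y)^p\bigr)\\
 &\qquad\ge|a|^p\zeta(x)^p-2Mp|a|^{p-1}\zeta(x)^{p-1}|\zeta(x)-\zeta(y)|\\
 &\qquad\ge\tfrac12|a|^p\zeta(x)^p-C|\zeta(x)-\zeta(y)|^p.
\end{align*}
On \(S\) the larger of \(\zeta(x)\) and \(\zeta(y)\) equals one, and
\(\zeta\in W^{s,p}(\R^N)\). So \eqref{eq:preenergy} yields \eqref{eq:energy}
with \(w\) in place of \(u\) and \(S\cap\{|x-y|>\delta\}\) in place of \(S\).
Letting \(\eps\to0\) proves \eqref{eq:energy}, by Fatou's lemma.

Next multiply \eqref{eq:measure} by \(\eta\) and integrate by parts in time:
\[
 \left[\int\beta(w)\eta\dd x\right]_{t_1}^{t_2}
 +\int_J\left(\E_{\delta,R}(w,\eta)
 +\int\bigl((T_Ru+\eps)\eta-\beta(w)\eta_t\bigr)\dd x\right)\dd t\ge0.
\]
For \(\delta<r<R\), H\"older's inequality and the energy bounds just proved
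give
\[
 \int_J\bigl(|\E_{\delta,r}(w,\eta)|+|\E_{0,r}(u,\eta)|\bigr)\dd t
 \le C'r^{1-s},
\]
with \(C'\) independent of \(\eps\) and \(r\). For fixed \(r\), uniform
convergence gives \(\E_{r,R}(w,\eta)\to\E_{r,R}(u,\eta)\) uniformly on \(J\)
as \(\eps\to0\). Hence
\(\int_J\E_{\delta,R}(w,\eta)\dd t\to\int_J\E_{0,R}(u,\eta)\dd t\). Since
\(\E(u,\eta)=\E_{0,R}(u,\eta)+\int\eta\,T_Ru\dd x\), we obtain
\eqref{eq:weakJ}.
\end{proof}

If \eqref{eq:energy} and \eqref{eq:weakJ} hold for every choice of
\(B_{3R}\) and \(J\), then \(u\) is a local weak supersolution. Indeed,
\(B_{R/2}\times B_{R/2}\subset S\) and \(u\) is locally bounded, so a finite
covering gives \(u\in L^p_\loc(I;W^{s,p}_\loc(\Omega))\). A partition of
unity in space then extends the weak inequality to all nonnegative tests.

\section{Weak supersolutions are viscosity supersolutions}
\label{sec:converse}

\subsection{Testing with a positive part}

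The following lemma takes the place of a comparison principle.

\begin{lemma}
\label{lem:contact}
Let \(u\) be a local weak supersolution, let
\(D=\overline{B_{2r}}\times[t_1,t_0]\subset Q\), and let
\(\varphi\in C^1(D)\). Suppose that \(\varphi(x_0,t_0)>u(x_0,t_0)\), and that
\(\varphi\le u\) at all points of \(D\) with \(x\notin B_r\) or \(t=t_1\).
Suppose also that, for a continuous function \(A\),
\[
 L_{\delta,r}\varphi(x,t)\le A(t)
 \qquad(x\in B_r,\ t_1\le t\le t_0,\ 0<\delta<r).
\]
Then there is a point of \(B_r\times(t_1,t_0)\) at which \(\varphi>u\) and
\begin{equation}
 \frac{\beta(\varphi)-\beta(u)}{\varphi-u}\,\varphi_t+A+T_ru>0.
 \label{eq:contact}
\end{equation}
\end{lemma}

\begin{proof}
We abbreviate \(u(t)=u(\cdot,t)\). Let \(\eta=(\varphi-u)_+\) on \(D\) and
\(\eta=0\) elsewhere. Then \(\eta\in L^p(\R;W^{s,p}(\R^N))\), and \(\eta\)
vanishes for \(x\notin B_r\). If \(\xi\in W^{s,p}(\R^N)\) vanishes outside
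\(B_{3r/2}\), splitting \(\E\) at \(|x-y|=r/2\) gives
\begin{equation}
 |\E(u(\tau),\xi)|\le
 C\bigl(1+\|u(\tau)\|_{W^{s,p}(B_{2r})}^{p-1}\bigr)\|\xi\|_{W^{s,p}(\R^N)}
 \label{eq:dual}
\end{equation}
for \(\tau\) in a compact subset of \(I\).

Let \(\nu>0\) be small and \(t\in[t_1,t_0]\). Use tests \(\xi(x)\chi(\tau)\)
in Definition~\ref{def:weak}, with \(0\le\xi\in C_c^\infty(B_{3r/2})\) and
\(\chi\) approximating \(\mathbf 1_{[t-\nu,t]}\). Since \(u\) is continuous,
\begin{equation}
 \int\bigl(\beta(u(t))-\beta(u(t-\nu))\bigr)\xi\dd x
 +\int_{t-\nu}^t\E(u(\tau),\xi)\dd\tau\ge0.
 \label{eq:step}
\end{equation}
By mollification and \eqref{eq:dual}, we may take \(\xi=\eta(t)\) for almost
every \(t\).

Define \(G(a,b)=\int_a^\infty(b-c)_+\beta'(c)\dd c\). This function is
continuous, is positive for \(a<b\), and vanishes for \(a\ge b\). It has the
continuous derivative \(\partial_bG=(\beta(b)-\beta(a))_+\). Because
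\((b-c)_+\) is nonincreasing in \(c\),
\begin{equation}
 \bigl(\beta(a)-\beta(a')\bigr)(b-a)_+\le G(a',b)-G(a,b)
 \qquad(a,a',b\in\R).
 \label{eq:convex}
\end{equation}
Insert \eqref{eq:convex} in \eqref{eq:step}, divide by \(\nu\), and integrate
in \(t\). With \(\eta_\nu(\tau)=\nu^{-1}\int_\tau^{\tau+\nu}\eta(t)\dd t\), we
get
\[
 \int_{t_1}^{t_0}\!\!\int_{B_r}
 \frac{G(u(t-\nu),\varphi(t))-G(u(t),\varphi(t))}{\nu}\dd x\dd t
 +\int_I\E(u,\eta_\nu)\dd\tau\ge0.
\]
Since \(\eta_\nu\to\eta\) in \(L^p(\R;W^{s,p}(\R^N))\), the last integral
tends to \(\int_I\E(u,\eta)\dd\tau\), by \eqref{eq:dual}. After a shift in
time, the first integral is the integral over \(B_r\) of
\begin{multline*}
 \frac1\nu\int_{t_1-\nu}^{t_1}G(u(t),\varphi(t+\nu))\dd t
 -\frac1\nu\int_{t_0-\nu}^{t_0}G(u(t),\varphi(t))\dd t\\
 +\int_{t_1}^{t_0-\nu}
 \frac{G(u(t),\varphi(t+\nu))-G(u(t),\varphi(t))}{\nu}\dd t.
\end{multline*}
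Let \(\nu\to0\). As \(G(u,\varphi)\) vanishes at time \(t_1\) and is positive
at \((x_0,t_0)\), we obtain
\begin{equation}
 \int_{t_1}^{t_0}\left(\int_{B_r}(\beta(\varphi)-\beta(u))_+\varphi_t\dd x
 +\E(u,\eta)\right)\dd t
 \ge\int_{B_r}G(u(t_0),\varphi(t_0))\dd x>0.
 \label{eq:timepart}
\end{equation}

Only pairs \(x,y\in B_{2r}\) contribute to \(\E_{0,r}(u,\eta)\). For such a
pair, \(\eta(x)>\eta(y)\) implies \(u(x)-u(y)<\varphi(x)-\varphi(y)\). The
monotonicity of \(\beta\) and \eqref{eq:sym} therefore give, for almost every
\(t\),
\[
 \E_{0,r}(u,\eta)\le\E_{0,r}(\varphi,\eta)
 =\lim_{\delta\downarrow0}\int\eta\,L_{\delta,r}\varphi\dd x
 \le A(t)\int\eta\dd x.
\]
Hence \(\E(u,\eta)\le\int(A+T_ru)\eta\dd x\). By \eqref{eq:timepart}, the
product of \(\eta\) and the left side of \eqref{eq:contact} has a positive
integral over \(\{\eta>0\}\). This proves the lemma.
\end{proof}

\subsection{The viscosity inequality}

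\begin{proposition}
\label{prop:weakvisc}
Let \(u\) be a local weak supersolution, and let \(\phi\) be a lower test at
\(z_0\) of radius \(\rho\). If \(p\ge2\) or \(u(z_0)\ne0\), then
\eqref{eq:visc} holds.
\end{proposition}

\begin{proof}
Under either assumption, \(\beta\) is \(C^1\) near \(u(z_0)\), the test
\(\phi\) is \(C^{2,1}\) near \(z_0\), and \(\phi(\cdot,t_0)\) is admissible
at \(x_0\). Then
\[
 f(x)=\phi(x,t_0)-|x-x_0|^j
\]
is also admissible at \(x_0\), provided that \(j>2\), and that \(j>\kappa\)
in case \eqref{eq:flat} is needed. Let \(r_0,\alpha,C\) be given by
Lemma~\ref{lem:near} for \(f\).

Fix \(a>\phi_t(z_0)\). Take \(r<\min\{r_0,\rho/2\}\) and \(t_0-t_1>0\) so
small that \(\phi\le u\) and \(\phi_t<a\) on
\(D=\overline{B_{2r}}\times[t_1,t_0]\). Then
\[
 \varphi_0(x,t):=f(x)+a(t-t_0)<u(x,t)\quad\hbox{on }D\setminus\{z_0\},
 \qquad\varphi_0(z_0)=u(z_0).
\]
For small \(\eps>0\), Lemma~\ref{lem:contact} applies to
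\(\varphi=\varphi_0+\eps\) with \(A=Cr^\alpha\). It provides points
\(z_\eps\) at which \(\varphi_0+\eps>u\) and \eqref{eq:contact} holds. The
first property forces \(z_\eps\to z_0\) as \(\eps\to0\). By
Lemma~\ref{lem:tail}, the second then gives
\[
 \beta'(u(z_0))\,a+Cr^\alpha+T_ru(z_0)\ge0.
\]
Finally, \(T_ru(z_0)\le T_r\phi_{\rho,u}(z_0)\), because
\(\phi_{\rho,u}\le u\) with equality at \(z_0\). Letting \(r\downarrow0\) and
then \(a\downarrow\phi_t(z_0)\) proves \eqref{eq:visc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The function \(u\) has no zeros in \(Q\). If it is a viscosity
supersolution, it is a weak one by Lemma~\ref{lem:reg} and
Proposition~\ref{prop:limit}. The converse is
Proposition~\ref{prop:weakvisc}. For subsolutions, apply the same results
to \(-u\).
\end{proof}

\section{Nonnegative solutions}
\label{sec:nonnegative}

In this section \(u\) satisfies the hypotheses of
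Theorem~\ref{thm:nonnegative}.

\subsection{Truncation and zero slices}

\begin{proposition}
\label{prop:sub}
If \(u\) is a viscosity subsolution, it is a local weak subsolution.
\end{proposition}

\begin{proof}
Put \(U=-u\) and \(U_k=\min\{U,-k\}\) for \(k>0\). Then \(U_k\) satisfies
\eqref{eq:class} and is a viscosity supersolution. To see this, let \(\phi\)
be a lower test for \(U_k\) at \(z_0\). If \(U(z_0)\le-k\), then \(\phi\) is
also a lower test for \(U\), and passing from \(\phi_{\rho,U}\) to the
smaller function \(\phi_{\rho,U_k}\) can only increase the operator at
\(z_0\). Otherwise \(\phi_{\rho,U_k}\le-k=\phi(z_0)\), and both terms in
\eqref{eq:visc} are nonnegative.

Fix \(B_{3R}\), \(J\) and \(\eps\). Since \(U\le0\), Lemma~\ref{lem:tail}
shows that, for small \(k\),
\[
 |U_k-U|\le\eps/2,\qquad|T_RU_k-T_RU|\le\eps/2
 \qquad\hbox{on }\overline{B_{3R}}\times J.
\]
Apply Lemma~\ref{lem:reg} to \(U_k\) with \(\eps/2\). The resulting \(w\) and
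\(\delta\) satisfy Definition~\ref{def:reg} for \(U\) and \(\eps\). So \(U\)
is regularizable, and Proposition~\ref{prop:limit} applies.
\end{proof}

\begin{proposition}
\label{prop:super}
If \(u\) is a viscosity supersolution, it is a local weak supersolution.
\end{proposition}

\begin{proof}
If \(u(x,t)=0\) at a point of \(Q\), then \(\phi\equiv0\) is a lower test
there of every small radius \(\rho\). Inequality \eqref{eq:visc} becomes
\[
 \int_{|h|>\rho}u(x+h,t)^{p-1}K(h)\dd h\le0,
\]
so \(u(\cdot,t)=0\) almost everywhere in \(\R^N\). Hence there is an open set
\(P\subset I\) such that \(u>0\) on \(\Omega\times P\), while
\(u(\cdot,t)=0\) in \(X\) for \(t\in I\setminus P\).

Fix \(B_{3R}\), \(J=[t_1,t_2]\), \(M\) and \(\zeta\) as in
Section~\ref{sec:weak}, and let \((c,d)\) be a component of
\(P\cap(t_1,t_2)\). By Lemma~\ref{lem:reg} and
Proposition~\ref{prop:limit}, estimate \eqref{eq:energy} holds on each
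compact subinterval of \((c,d)\), with the same constant \(C\). By monotone
convergence it holds on \([c,d]\). Now sum over the components. Outside \(P\)
the integrands and boundary terms vanish, and every endpoint other than
\(t_1,t_2\) lies outside \(P\). So the sum gives \eqref{eq:energy} on \(J\).
In particular, \(\E(u,\eta)\in L^1(J)\). The same limit and summation can
therefore be carried out in \eqref{eq:weakJ}, by dominated convergence.
\end{proof}

\subsection{Zeros of weak supersolutions}

For \(p\ge2\), Proposition~\ref{prop:weakvisc} already covers contacts at
zeros. For \(p<2\) we apply Lemma~\ref{lem:contact} once more.

\begin{lemma}
\label{lem:zero}
Let \(p<2\), let \(u\) be a local weak supersolution, and let
\(u(x_0,t_0)=0\) at a point of \(Q\). Then there is \(t_1<t_0\) such that
\(u(\cdot,t)=0\) in \(X\) for all \(t\in[t_1,t_0]\).
\end{lemma}

\begin{proof}
Fix \(r\) with \(\overline{B_{3r}}\subset\Omega\). Since \(p<2\), we have
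\(\beta(a-b)\le2a^{p-1}-b^{p-1}\) for \(a,b\ge0\). Hence there are
\(C_0,c_0>0\) such that, for \(x\in B_r\),
\begin{equation}
 T_ru(x,t)\le C_0u(x,t)^{p-1}-m(t),\qquad
 m(t)=c_0\int_{\R^N\setminus B_{2r}}u(y,t)^{p-1}\varpi(y)\dd y.
 \label{eq:mass}
\end{equation}
The function \(m\) is continuous by \eqref{eq:class}. Let
\(g(x)=1-(|x-x_0|/r)^{\kappa_0}\). By \eqref{eq:profiles},
\(|L_{\delta,r}g|\le A_0\) on \(B_r\) for all \(\delta<r\) and some constant
\(A_0\). Put \(\Lambda=(A_0+C_0)/(p-1)\), choose \(t_1\in I\) with
\(0<t_0-t_1<1/\Lambda\), and define
\[
 \ell(t)=\left((p-1)\int_{t_1}^tm(\tau)\dd\tau\right)^{1/(p-1)},\qquad
 \varphi(x,t)=\ell(t)\bigl(g(x)-\Lambda(t-t_1)\bigr).
\]
As \(p<2\), we have \(\ell\in C^1([t_1,t_0])\), and \(\ell^{p-2}\ell'=m\)
wherever \(\ell>0\). Also \(\varphi\le0\le u\) when \(x\notin B_r\) or
\(t=t_1\).

Suppose that \(\ell(t_0)>0\), so that \(\varphi(x_0,t_0)>0=u(x_0,t_0)\).
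Lemma~\ref{lem:contact}, with \(A=A_0\ell^{p-1}\), gives a point at which
\(0\le u<\varphi\le\ell\) and \eqref{eq:contact} holds. Let \(q\) be the
quotient in \eqref{eq:contact} at this point. The concavity of \(\beta\) on
\([0,\infty)\) gives \((p-1)\ell^{p-2}\le q\le\varphi^{p-2}\). Therefore
\[
 q\varphi_t=q\left(\frac{\ell'}{\ell}\varphi-\Lambda\ell\right)
 \le\ell^{p-2}\ell'-(p-1)\Lambda\ell^{p-1}
 =m-(A_0+C_0)\ell^{p-1}.
\]
Together with \eqref{eq:mass}, this gives \(q\varphi_t+A+T_ru\le0\), contrary
to \eqref{eq:contact}. So \(\ell(t_0)=0\). In other words, \(u(\cdot,t)=0\)
almost everywhere outside \(B_{2r}\) for each \(t\in[t_1,t_0]\).

Letting \(r\downarrow0\) shows that \(u(\cdot,t_0)=0\) in \(X\). Thus a zero
in \(Q\) forces its whole slice to vanish. Now return to a fixed \(r\). For
each \(t\in[t_1,t_0]\), the function \(u(\cdot,t)\) vanishes on
\(B_{3r}\setminus\overline{B_{2r}}\subset\Omega\), so this slice vanishes as
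well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonnegative}]
Propositions~\ref{prop:sub} and~\ref{prop:super} give the implications from
viscosity to weak. For the converse, Proposition~\ref{prop:weakvisc}, applied
to \(u\) or to \(-u\), leaves only the case \(p<2\) and \(u(z_0)=0\).

Let \(u\) be a weak supersolution and \(\phi\) a lower test at such a point.
By Lemma~\ref{lem:zero}, \(\phi_{\rho,u}(\cdot,t)\le0=\phi(z_0)\) for all
\(t\le t_0\) near \(t_0\), everywhere in \(B_\rho\) and almost everywhere
outside it. Hence both terms in \eqref{eq:visc} are nonnegative.

Let \(u\) be a weak subsolution and \(\phi\) a lower test for \(-u\) at such a
point. Then \(\phi_{\rho,-u}\le-u\le0=\phi(z_0)\), and again both terms in
\eqref{eq:visc} are nonnegative.
\end{proof}

\section{Remarks on the sign conditions}
\label{sec:scope}

Proposition~\ref{prop:weakvisc} has no sign hypothesis when \(p\ge2\). In
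that range, every local weak supersolution satisfying \eqref{eq:class} is a
viscosity supersolution, even if it changes sign. The corresponding statement
for solutions of the local equation is \cite[Theorem~2]{LPS2}.

For \(p\ne2\), the converse implication for sign-changing functions is left
open in \cite{XZ}, and it is not settled here. The envelope
\eqref{eq:envelope} requires a cylinder free of zeros, and the arguments of
Section~\ref{sec:nonnegative} use the sign of the exterior values.

\end{document}
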